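\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Quad}{\mathcal{Q}}

\begin{document}

\title[On the open quadrant problem]{The least degree and the least number of monomials in the open quadrant problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F=(p,q):\R^2\to\R^2$ be a polynomial map whose image is the open quadrant.
Fernando and Ueno asked for the least possible total degree $\deg p+\deg q$ and the least possible number of monomials of such a map.
The best known values were $28$ and $22$.
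We prove that the minima are $14$ and $12$, and we give an explicit map attaining each of them.
We also determine all the possible pairs of degrees: they are the pairs of even integers $m,n\geq 6$ other than $(6,6)$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Quad=\{(u,v)\in\R^2\ |\ u>0,\ v>0\}$, and consider a polynomial map $F=(p,q):\R^2\to\R^2$ with
\begin{equation}\label{image}
F(\R^2)=\Quad.
\end{equation}
The \emph{open quadrant problem}, posed by Gamboa \cite{G} in 1990, asked whether such a map exists.
It was a test case for his general problem of describing the polynomial images of Euclidean spaces.
Fernando and Gamboa \cite{FG1} answered it affirmatively in 2003, and their map became a building block in the representation of other semialgebraic sets.

Let $d$ be the minimum of the \emph{total degree} $\deg p+\deg q$ over all maps satisfying~\eqref{image}.
Let $\mu$ be the minimum, over the same maps, of the number of monomials of $p$ plus the number of monomials of $q$.
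Fernando and Ueno \cite[Question 3.1]{FU} asked for the value of $d$ and for a sparsest map.

The map in \cite{FG1} has total degree $56$ and $168$ monomials, and its verification is computer assisted.
The short proof in \cite{FU} uses a map of total degree $72$ with $350$ monomials.
Later, Fernando, Gamboa and Ueno \cite{FGU} showed by a topological argument that
$$
\big((x^2y^4+x^4y^2-y^2-1)^2+x^6y^4,\ (x^6y^2+x^2y^2-x^2-1)^2+x^6y^4\big)
$$
satisfies~\eqref{image}.
This gives $d\leq 28$ and $\mu\leq 22$, the best bounds we know of.
In the opposite direction, $d\geq 8$, because a positive polynomial of degree less than $4$ attains its infimum.

Here we answer both questions:
$$
d=14,\qquad \mu=12.
$$
The lower bounds are in Corollary~\ref{lower}, and the upper bounds are in Corollaries~\ref{degrees} and~\ref{sparse}.
A map of total degree $14$ satisfying~\eqref{image} is given by
\begin{equation}\label{map14}
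\begin{aligned}
p&=(xy^2+xy-1)^2+(x^2y+xy^2+xy-x-1)^2,\\
q&=(xy^2+xy-1)^2+(xy^3+xy^2+xy-y-1)^2,
\end{aligned}
\end{equation}
and one with $12$ monomials is given by
\begin{equation}\label{map12}
\begin{aligned}
p(x,y)&=x^{68}y^{72}-3x^{36}y^{48}-3x^{32}y^{24}+2x^{20}y^{36}+2x^{14}+3,\\
q(x,y)&=p(y,x).
\end{aligned}
\end{equation}

Both lower bounds come from the arcs going to infinity along which $F$ approaches the boundary of $\Quad$.
Section~\ref{candidates} introduces these arcs.
In Section~\ref{newton} we sort them by the edges of a Newton polygon, which is what we need to count monomials.
In Section~\ref{discs} we sort them more finely by their Puiseux expansions.
The central result there is Lemma~\ref{pair}, which attaches a nested pair of discs of Puiseux series to each side of $\Quad$.
In Section~\ref{main} we prove the lower bounds, and in Section~\ref{examples} we construct the maps that attain them.

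\section{Candidates for $F$}\label{candidates}
Until the end of Section~\ref{main}, $F=(p,q)$ is a polynomial map satisfying~\eqref{image}.
The map $(q,p)$ also satisfies~\eqref{image}, so every statement below remains true when $p$ and $q$ are interchanged.

\subsection{Positivity}\label{positivity}
The polynomials $p$ and $q$ are nonconstant and positive on $\R^2$.
In particular, their constant terms are positive.
The leading homogeneous form $p_+$ of $p$ is nonnegative.
Hence $\deg p$ is even, and each real linear factor of $p_+$ has even multiplicity.

\subsection{Arcs at infinity}
By an \emph{arc at infinity} we mean a curve $\gamma(t)=(x(t),y(t))$, $0<t<\epsilon$, whose components are real and meromorphic at $t=0$, at least one of them having a pole there.
Limits along $\gamma$ are taken as $t\to0^+$.

\begin{lemma}\label{arcs}
For each $c>0$ there is an arc at infinity along which $p\to c$ and $q\to0$.
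\end{lemma}
\begin{proof}
By semialgebraic choice, there is a semialgebraic curve $\gamma$ with $F(\gamma(t))=(c,t)$ for all $t>0$.
Semialgebraic functions of one variable have convergent Puiseux expansions; see \cite{BCR} for these standard facts.
So, after replacing $t$ by a power of $t$, the curve is meromorphic at $0$.
If it had no pole, its limit would be a real zero of $q$.
\end{proof}

\subsection{Polynomial curves}
\begin{lemma}\label{nopoly}
If $\gamma:\R\to\R^2$ is polynomial, then $q(\gamma(w))$ does not tend to $0$ as $w\to+\infty$.
\end{lemma}
\begin{proof}
Otherwise the polynomial $q\circ\gamma$ would vanish identically, whereas $q>0$.
\end{proof}

\section{Newton polygon for counting monomials}\label{newton}
\subsection{Arcs associated with edges}
We associate arcs at infinity with edges of the Newton polygon through weighted homogeneous decompositions, as is done for the branches of a fiber in \cite[Section 2.4]{BFGO}.

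Let $\xi=(\xi_1,\xi_2)\in\Z^2$ have coprime coordinates, and give $x^ay^b$ the weight $a\xi_1+b\xi_2$.
For a nonzero polynomial $h$, we write $h_j^\xi$ for the sum of its terms of weight $j$.
The nonzero $h_j^\xi$ with the largest $j$ is the \emph{$\xi$-leading form} of $h$.

An arc at infinity not contained in a coordinate axis can be written as
$$
x(t)=At^{-m\xi_1}+\cdots,\qquad y(t)=Bt^{-m\xi_2}+\cdots,
$$
with $AB\neq0$, $m\geq1$ and $\xi$ as above.
We call $(\xi,A,B)$ its \emph{type}.
Then
\begin{equation}\label{weight}
h_j^\xi(\gamma(t))=t^{-mj}\big(h_j^\xi(A,B)+O(t)\big).
\end{equation}

\begin{definition}
A triple $(\xi,A,B)$, with $A,B\in\R\setminus\{0\}$, is \emph{admissible} if the $\xi$-leading form of $q$ vanishes at $(A,B)$.
\end{definition}

\begin{lemma}\label{finite}
Every arc at infinity along which $q\to0$ has an admissible type.
Moreover, the set
$$
V=\{p_0^\xi(A,B)\ |\ (\xi,A,B)\text{ is admissible}\}
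$$
is finite.
\end{lemma}
\begin{proof}
By Lemma~\ref{nopoly}, such an arc is not contained in an axis.
The $\xi$-leading form of $q$ has nonnegative weight because $q(0,0)\neq0$.
So the first assertion follows from~\eqref{weight}.

If $(\xi,A,B)$ is admissible, the $\xi$-leading form of $q$ is not a monomial.
Hence $\xi$ is normal to an edge of the Newton polygon of $q$, and there are finitely many such $\xi$.
Fix one of them and put $z=x^{-\xi_2}y^{\xi_1}$.
The $\xi$-leading form of $q$ is a monomial times a nonzero polynomial in $z$, so $z(A,B)$ takes finitely many values.
Finally, $p_0^\xi$ is a Laurent polynomial in $z$.
\end{proof}

\subsection{Leading forms of a positive polynomial}
\begin{lemma}\label{three}
Every $\xi$-leading form of $p$ is nonnegative on $\R^2$.
If it vanishes at a point off the axes, then it has at least three monomials.
\end{lemma}
\begin{proof}
If the form has weight $j$, it is the limit of $t^jp(t^{-\xi_1}x,t^{-\xi_2}y)$ as $t\to0^+$, so it is nonnegative.
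A monomial has no zero off the axes.
A binomial is a monomial times $1-\lambda x^ay^b$, with $(a,b)\in\Z^2\setminus\{(0,0)\}$.
Its gradient is therefore nonzero at each zero off the axes, and it changes sign there.
\end{proof}

\section{Discs of Puiseux series for bounding degrees}\label{discs}
The formalism of Sections~\ref{roots} and~\ref{dicritical} is classical.
Discs correspond to the bars of the Kuo--Lu tree \cite{KL}, and the $h$-discs below are a version of the dicritical series used by Nguyen Van Chau \cite{N}.
For the related description of the boundary of a real polynomial image by polynomial curves, see Jelonek \cite{J} and Fernando and Gamboa \cite{FG2}.
We include proofs of what we use.

\subsection{Roots and discs}\label{roots}
After a real linear change of variables, which preserves~\eqref{image} and the degrees, we assume that $y^{\deg p}$ occurs in $p$ and $y^{\deg q}$ occurs in $q$.

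Let $\K=\bigcup_{N\geq1}\C((x^{-1/N}))$.
For $\varphi\in\K$, let $\deg\varphi$ be the largest exponent occurring in $\varphi$, with $\deg0=-\infty$.
For $h\in\{p,q\}$, the Newton--Puiseux theorem gives
\begin{equation}\label{factor}
h=\kappa\prod_{i=1}^{\deg h}(y-\varphi_i),\qquad h_+=\kappa\prod_{i=1}^{\deg h}(y-\lambda_ix),
\end{equation}
where $\kappa\neq0$, $\varphi_i\in\K$, $\deg\varphi_i\leq1$, and $\lambda_i$ is the coefficient of $x$ in $\varphi_i$.
The $\varphi_i$ are the \emph{roots} of $h$.
They are always counted with multiplicity.

A \emph{disc} of \emph{radius} $r\in\mathbb{Q}$ is a set $D=\{\varphi\in\K\ |\ \deg(\varphi-\psi)\leq r\}$, where $\psi\in\K$.
Its \emph{center} $\psi_D$ is the finite sum obtained from any element of $D$ by deleting the terms of exponent at most $r$.
Two discs are nested or disjoint.
If $D$ and $D'$ are disjoint, then $\deg(\varphi-\varphi')$ is the same for all $\varphi\in D$ and $\varphi'\in D'$.
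We call this number their \emph{distance}.
It is larger than both radii.

Let $n_h(D)$ be the number of roots of $h$ in $D$, and put
\begin{equation}\label{nu}
\nu_h(D)=\sum_i\max\{r,\deg(\psi-\varphi_i)\},
\end{equation}
which does not depend on $\psi\in D$.
Expanding each factor in~\eqref{factor}, we find a nonzero polynomial $h_D$ of degree $n_h(D)$ such that
\begin{equation}\label{expansion}
h(x,\psi_D+\tau x^r+\cdots)=h_D(\tau)\,x^{\nu_h(D)}+\cdots,
\end{equation}
where the dots stand for terms of lower exponent.

\subsection{Dicritical discs}\label{dicritical}
\begin{definition}
A disc $D$ is an \emph{$h$-disc} if $\nu_h(D)=0$ and $n_h(D)\geq1$.
\end{definition}

The Galois group of $\K$ over $\C((x^{-1}))$ multiplies each $x^{1/N}$ by an $N$-th root of unity.
It preserves $\deg$ and permutes the roots of $h$.
So it acts on discs, preserving inclusions, distances, $n_h$ and $\nu_h$.
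The images of a disc are its \emph{conjugates}.
If the exponents of $\psi_D$ have least common denominator $N$, then $D$ has exactly $N$ conjugates, itself included.

\begin{lemma}\label{basic}
Distinct $h$-discs are disjoint, so there are finitely many of them.
Every $\varphi\in\K$ with $\deg h(x,\varphi)\leq0$ lies in an $h$-disc.
\end{lemma}
\begin{proof}
For fixed $\varphi$, the function $r\mapsto\sum_i\max\{r,\deg(\varphi-\varphi_i)\}$ is continuous, nondecreasing and piecewise linear.
Its right derivative at $r$ is the number of roots in the disc of radius $r$ containing $\varphi$.
Hence every disc strictly containing an $h$-disc has $\nu_h>0$, which proves the first assertion.
If $\deg h(x,\varphi)\leq0$, the function is nonpositive for very negative $r$, and it tends to $+\infty$ with $r$.
Its largest zero is rational and is the radius of an $h$-disc containing $\varphi$.
\end{proof}

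\subsection{The discs attached to a side of the quadrant}
To treat arcs with $x\to+\infty$ and with $x\to-\infty$ together, we use a variable $s=\pm x$.
When $s=-x$, we put $s^r=e^{i\pi r}x^r$ for $r\in\mathbb{Q}$.
Each element of $\K$ can then be written in powers of $s$, with the same exponents.

\begin{lemma}\label{pair}
There are a $p$-disc $D$, of radius $r$ say, a $q$-disc $H$ with $D\subsetneq H$, and a choice of $s=\pm x$, such that
\begin{enumerate}[label={\textnormal{(\roman*)}}]
\item\label{real} $\psi_D$ has real coefficients as a sum of powers of $s$,
\item\label{small} $\deg q(x,\varphi)<0$ for every $\varphi\in D$,
\item\label{zero} $P(\tau)=\lim_{s\to+\infty}p(x,\psi_D+\tau s^r)$ is a real polynomial with a real zero,
\item\label{two} $n_p(D)\geq2$ and $n_q(H)\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the arcs of Lemma~\ref{arcs} for $c=1,1/2,1/3,\ldots$.
Along each of them $p$ is bounded, so $y=O(|x|)$ by our choice of coordinates, and $|x|\to\infty$.
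After passing to a subsequence, there is a choice of $s$ such that $s\to+\infty$ along all of them.
The arcs are then graphs $y=\varphi_c$, where $\varphi_c\in\K$ is a real convergent series in powers of $s$.
By Lemma~\ref{basic}, after passing to a further subsequence, all the $\varphi_c$ lie in one $p$-disc $D$ and in one $q$-disc $H$.
These discs are nested.
Their centers are truncations of $\varphi_c$, so they are real in $s$.
This proves~\ref{real}.

Let $\theta$ be the radius of $H$, and let $\tau_c$ be the coefficient of $x^\theta$ in $\varphi_c$.
Since $q\to0$, formula~\eqref{expansion} gives $q_H(\tau_c)=0$.
So $\tau_c$ takes finitely many values.
Suppose that $H\subset D$.
Then $\nu_p(H)\leq0$, and by~\eqref{expansion} the limit $c$ of $p$ equals $p_H(\tau_c)$ or $0$.
This is impossible for infinitely many $c$.
Therefore $D\subsetneq H$.
All the elements of $D$ then have the same coefficient of $x^\theta$, which is a zero of $q_H$.
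This proves~\ref{small}.

Up to multiplying $\tau$ by a nonzero constant, $P$ is the polynomial $p_D$.
It is real and nonnegative on $\R$, by~\ref{real} and because $p>0$.
It takes each value $c$ of our subsequence at a real point.
So its infimum on $\R$ is $0$, and it has a real zero.
This proves~\ref{zero}.
The zero has even multiplicity, whence $n_p(D)=\deg P\geq2$.
Likewise, $\lim_{s\to+\infty}q(x,\psi_H+\tau s^\theta)$ is a nonzero polynomial of degree $n_q(H)$, nonnegative on $\R$.
It vanishes at the coefficient of $s^\theta$ in $\varphi_c$, so $n_q(H)\geq2$.
\end{proof}

\subsection{The two sides together}\label{together}
Applying Lemma~\ref{pair} to $(p,q)$ and to $(q,p)$, possibly with different choices of $s$, we get
$$
D_p\subsetneq H_q,\qquad D_q\subsetneq H_p,
$$
where $D_p,H_p$ are $p$-discs and $D_q,H_q$ are $q$-discs.
We denote the radii of $D_p$, $D_q$, $H_p$ by $r_p$, $r_q$, $\theta$, and their centers by $\psi_p$, $\psi_q$, $\chi$.
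Thus $\theta>r_q$.
The centers have degree at most $1$, since they are truncations of roots.

\begin{lemma}\label{conjugate}
The disc $H_p$ is not a conjugate of $D_p$.
In particular, these two discs are disjoint.
\end{lemma}
\begin{proof}
Otherwise $H_p$ would lie in a conjugate of $H_q$.
The $q$-disc $D_q$ would then be strictly contained in another $q$-disc, against Lemma~\ref{basic}.
\end{proof}

\begin{lemma}\label{noline}
If all the exponents of $\psi_p$ are integers, then $\psi_p$ has a term of negative exponent.
In particular, $r_p<-1$.
\end{lemma}
\begin{proof}
Otherwise $y=\psi_p$ is a real line along which $q\to0$, by~\ref{real} and~\ref{small} of Lemma~\ref{pair}.
This contradicts Lemma~\ref{nopoly}.
\end{proof}

Let $\delta$ be the distance between $D_p$ and $H_p$.
Both discs contain roots, so
$$
\max\{r_p,\theta\}<\delta=\deg(\psi_p-\chi)=\deg(\psi_p-\psi_q)\leq1.
$$
By Lemma~\ref{pair}\ref{two}, we can number the roots of $p$ so that $\varphi_1,\varphi_2\in D_p$ and $\varphi_3,\varphi_4\in H_p$.
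In particular, $\deg p\geq4$.
By~\eqref{nu}, the equalities $\nu_p(D_p)=0$ and $\nu_p(H_p)=0$ become
\begin{align}
2r_p+2\delta+\sum_{i\geq5}\max\{r_p,\deg(\psi_p-\varphi_i)\}&=0,\label{balanceD}\\
2\theta+2\delta+\sum_{i\geq5}\max\{\theta,\deg(\chi-\varphi_i)\}&=0.\label{balanceH}
\end{align}
Each of the maxima in these sums is at most $1$.

\section{The main results and their proofs}\label{main}
\begin{theorem}\label{thmsparse}
If a polynomial map $(p,q)$ satisfies~\eqref{image}, then each of $p$ and $q$ has at least six monomials.
\end{theorem}

\begin{theorem}\label{thmdegree}
If a polynomial map $(p,q)$ satisfies~\eqref{image}, then $\deg p$ and $\deg q$ are even, at least $6$, and not both equal to $6$.
\end{theorem}

\begin{corollary}\label{lower}
We have $d\geq14$ and $\mu\geq12$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thmsparse}]
Here we keep the original coordinates.
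By symmetry it suffices to consider $p$.
Choose $c>0$ smaller than every positive element of the finite set $V$ of Lemma~\ref{finite}.
Let $\gamma$ be an arc given by Lemma~\ref{arcs}, and let $(\xi,A,B)$ be its type, which is admissible.
Let $L$ be the $\xi$-leading form of $p$.
Its weight is nonnegative, since $\kappa=p(0,0)>0$.

If $L$ had weight $0$, then~\eqref{weight} would give $c=p_0^\xi(A,B)\in V$, against the choice of $c$.
So $L$ has positive weight.
As $p$ is bounded along $\gamma$, we get $L(A,B)=0$.
By Lemma~\ref{three}, $L$ is nonnegative and has at least three monomials.

Suppose that $p$ has at most five monomials.
Then $p=L+\kappa+M$, where $M$ is zero or a single nonconstant term.
Let $j$ be the weight of $M$, with $j=0$ if $M=0$.
The form $L$ vanishes on the curve $(At^{-\xi_1},Bt^{-\xi_2})$, so the positivity of $p$ gives
\begin{equation}\label{orbit}
\kappa+M(A,B)t^{-j}>0\quad\text{for all }t>0.
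\end{equation}
Moreover, $p\geq\kappa+M$ on $\R^2$.

If $j>0$, then $M(A,B)>0$ by~\eqref{orbit}, and $p\to+\infty$ along $\gamma$, which is false.
If $j\leq0$, then $\kappa+M\to p_0^\xi(A,B)$ along $\gamma$.
This limit is $\kappa$ when $j<0$ and $\kappa+M(A,B)$ when $j=0$, so it is positive by~\eqref{orbit}.
Thus $c$ is at least as large as a positive element of $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdegree}]
We use the coordinates and the notation of Section~\ref{discs}.
The degrees are even and at least $4$, by Sections~\ref{positivity} and~\ref{together}.
By symmetry, two cases must be excluded.

\medskip\noindent
\underline{If $\deg p=4$.}
All the roots of $p$ lie in $D_p\cup H_p$, so there is no other $p$-disc.
By Lemma~\ref{conjugate}, $D_p$ has no conjugate but itself, and hence $\psi_p$ has integer exponents.
But~\eqref{balanceD} gives $r_p=-\delta\geq-1$, against Lemma~\ref{noline}.

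\medskip\noindent
\underline{If $\deg p=\deg q=6$.}
From~\eqref{balanceD} we get $r_p\geq-2$.
By symmetry $r_q\geq-2$, and therefore
\begin{equation}\label{theta}
\theta>-2.
\end{equation}

\smallskip\noindent
\emph{Step 1: the exponents of $\psi_p$ and $\psi_q$ are integers.}
By symmetry we only treat $\psi_p$.
Suppose that its exponents have least common denominator $N\geq2$.
The $N$ conjugates of $D_p$ and the disc $H_p$ are pairwise disjoint, and each contains at least two roots of $p$.
So $N=2$, and $\varphi_5,\varphi_6$ lie in the other conjugate $D_p'$ of $D_p$.
There are no further $p$-discs.
By Lemma~\ref{conjugate}, $H_p$ is then fixed by conjugation.
Hence $\chi$ has integer exponents, and the distance between $D_p'$ and $H_p$ is also $\delta$.

Now~\eqref{balanceH} gives $\theta=-2\delta$.
Since $-2<\theta<\delta$, we have $0<\delta<1$.
As $\delta=\deg(\psi_p-\chi)\in\frac12\Z$, it follows that $\delta=1/2$ and that $x^{1/2}$ occurs in $\psi_p$.
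So the distance between $D_p$ and $D_p'$ is $1/2$, and~\eqref{balanceD} gives $r_p=-1$.
Therefore
$$
\psi_p=k_2s+k_1s^{1/2}+k_0+k_{-1}s^{-1/2},\qquad k_i\in\R,\quad k_1\neq0.
$$
Consider the real polynomial curve given by
$$
s=w^2-2k_{-1}/k_1,\qquad y=k_2s+k_1w+k_0.
$$
As $w\to+\infty$ we have $w=s^{1/2}+(k_{-1}/k_1)s^{-1/2}+O(s^{-3/2})$, so $y=\psi_p+O(s^{-3/2})$.
This series belongs to $D_p$.
By Lemma~\ref{pair}\ref{small}, $q\to0$ along the curve, against Lemma~\ref{nopoly}.

\smallskip\noindent
\emph{Step 2: $\delta=1$ and $r_p=r_q=-2$.}
By Step 1 and Lemma~\ref{noline}, $r_p<-1$.
So~\eqref{balanceD} gives $\delta\geq-r_p-1>0$.
Since $\delta=\deg(\psi_p-\psi_q)$ is an integer, $\delta=1$.
Thus the coefficients $a_1$ and $a_2$ of $x$ in $\psi_p$ and $\psi_q$ are distinct real numbers.
In the notation of~\eqref{factor}, we have $\lambda_1=\lambda_2=a_1$ and $\lambda_3=\lambda_4=a_2$.

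By~\eqref{balanceH} and~\eqref{theta}, the sum in~\eqref{balanceH} is less than $2$.
So at least one of $\lambda_5,\lambda_6$ equals $a_2$.
The factor $y-a_2x$ of $p_+$ has even multiplicity, and hence $\lambda_5=\lambda_6=a_2$.
Both maxima in~\eqref{balanceD} are then equal to $1$, and $r_p=-2$.
By symmetry, $r_q=-2$.

\smallskip\noindent
\emph{Step 3: a normal form for $p$.}
By the previous steps, $D_p$ and $D_q$ contain, respectively, the families of real arcs
$$
\Gamma_i(\tau):\quad y=a_ix+b_i+c_ix^{-1}+\tau x^{-2},\qquad\tau\in\R,\quad i=1,2,
$$
where $a_i,b_i,c_i$ are the coefficients of the centers.
As $|x|\to\infty$, Lemma~\ref{pair} shows that $p\to P(\tau)$ along $\Gamma_1(\tau)$, where $P$ has a real zero, and that $p\to0$ along every $\Gamma_2(\tau)$.

Take the affine coordinates $X=y-a_2x-b_2$ and $Y=y-a_1x-b_1$, and put
$$
z=XY,\qquad z_1=(a_1-a_2)c_1,\qquad z_2=(a_2-a_1)c_2.
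$$
Along $\Gamma_1(\tau)$ we have $X=(a_1-a_2)x+O(1)$, $Y\to0$ and
$$
z=z_1+\big((a_1-a_2)\tau+(b_1-b_2)c_1\big)x^{-1}+O(x^{-2}).
$$
So $T=X(z-z_1)$ tends to a nonconstant affine function $\ell_1(\tau)$.
In the same way, along $\Gamma_2(\tau)$ we have $X\to0$ and $|Y|\to\infty$, and $Y(z-z_2)$ tends to a nonconstant affine function $\ell_2(\tau)$.

Every monomial in $X,Y$ has the form $X^jz^k$ or $Y^jz^k$.
Hence
$$
p=g(z)+\sum A_{jk}X^j(z-z_1)^k+\sum B_{jk}Y^j(z-z_2)^k,
$$
where $\deg g\leq3$ and the sums run over $j\geq1$, $k\geq0$, $j+2k\leq6$.
Along $\Gamma_1(\tau)$ this gives
$$
p=g(z_1)+\sum A_{jk}X^{j-k}T^k+o(1).
$$
Suppose that the largest value $N$ of $j-k$ with $A_{jk}\neq0$ is positive.
Then $p/X^N$ tends to $\sum_kA_{k+N,k}\,\ell_1(\tau)^k$, a nonzero polynomial in $\tau$.
This is impossible, as $p$ is bounded along every $\Gamma_1(\tau)$.
So $A_{jk}=0$ for $j>k$, and only $A_{11}$, $A_{12}$, $A_{22}$ can be nonzero.

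The same argument along $\Gamma_2(\tau)$ shows that $B_{jk}=0$ for $j>k$.
The limit of $p$ along $\Gamma_2(\tau)$ is then $g(z_2)+\sum_jB_{jj}\,\ell_2(\tau)^j$, and it is zero for all $\tau$.
So $g(z_2)=0$, and the only $B_{jk}$ that can be nonzero is $B_{12}$.
On the curve $z=z_2+1$ we have $p=B_{12}Y+O(1)$ as $Y\to\pm\infty$, so $B_{12}=0$ by positivity.
We conclude that $p=R(z,T)$, where
$$
R(z,T)=g(z)+\big(A_{11}+A_{12}(z-z_1)\big)T+A_{22}T^2.
$$
Moreover, $R(z_2,0)=0$.
Since $P(\tau)=R(z_1,\ell_1(\tau))$, we also have $R(z_1,T_0)=0$ for some $T_0\in\R$.

\smallskip\noindent
\emph{Step 4: the contradiction.}
The map $(X,Y)\mapsto(z,T)$ takes the value $(z_1,0)$ at $(1,z_1)$.
It also takes each value $(z,T)$ with $z\neq z_1$ and $T\neq0$, at $X=T/(z-z_1)$, $Y=z/X$.
So $R$ is positive at all these points, and it is nonnegative on $\R^2$ by continuity.
In particular, $g=R(\cdot,0)$ does not have degree $3$.
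Thus $R$ is a nonnegative polynomial of degree at most $2$, and hence it is convex.

Since $R(z_1,0)>0$, we have $z_2\neq z_1$ and $T_0\neq0$.
By convexity, $R$ vanishes at the midpoint $\big((z_1+z_2)/2,\,T_0/2\big)$ of the zeros $(z_2,0)$ and $(z_1,T_0)$.
But this is one of the points where $R$ is positive.
\end{proof}

\section{The examples}\label{examples}
\subsection{Maps of all the remaining degrees}
As in \cite{FGU}, the two components will be sums of squares having one square in common.
We use the auxiliary polynomials
$$
e=xy-1,\qquad\alpha=xy^2+e,\qquad\beta=y\alpha+e,\qquad\eta=\alpha+xe,
$$
of degrees $2$, $3$, $4$ and $3$.
Note that
\begin{equation}\label{ye}
\alpha=y+(y+1)e,\qquad\beta=y^2+(y^2+y+1)e.
\end{equation}
Given even integers $m\geq6$ and $n\geq8$, put
$$
\rho=\begin{cases}0&\text{if }m=6,\\ xye&\text{if }m=8,\\ x^{(m-8)/2}\beta&\text{if }m\geq10,\end{cases}
\qquad
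\sigma=\begin{cases}0&\text{if }n=8,\\ y^{(n-8)/2}\beta&\text{if }n\geq10,\end{cases}
$$
and define
\begin{equation}\label{family}
p=\alpha^2+\eta^2+\rho^2,\qquad q=\alpha^2+\beta^2+\sigma^2.
\end{equation}
Then $\deg p=m$ and $\deg q=n$.
For $(m,n)=(6,8)$ this is the map~\eqref{map14}.

\begin{lemma}\label{pos14}
The polynomials~\eqref{family} are positive on $\R^2$.
\end{lemma}
\begin{proof}
If $\alpha=e=0$, then $y=0$ by~\eqref{ye}, and so $e=-1$.
Thus $\alpha$ and $e$ have no common zero.
At a zero of $q$ we would have $\alpha=0$ and $e=\beta-y\alpha=0$.
At a zero of $p$ we would have $\alpha=xe=0$, hence $x=0$, and then $\alpha=-1$.
\end{proof}

On the half-plane $y>0$ we use $(y,e)$ as coordinates, with $x=(1+e)/y$.
Put $w=y^2+y+1$, and let $\Gamma(y)$ be the point with coordinates $(y,-y^2/w)$.
By~\eqref{ye}, $\Gamma$ parametrizes the curve $\beta=0$ in this half-plane.

\begin{lemma}\label{curve}
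The function $q\circ\Gamma$ is invariant under $y\mapsto1/y$, and it increases from $0$ to $1/9$ on $(0,1]$.
Moreover, $p(\Gamma(y))<p(\Gamma(1/y))$ for $0<y<1$.
\end{lemma}
\begin{proof}
On $\Gamma$ we have
$$
\beta=0,\qquad\alpha=\frac yw=\frac1{y+1+y^{-1}},\qquad\eta=\frac{y^2}{w}\,\alpha,\qquad xye=-\Big(1-\frac1w\Big)\alpha.
$$
So $q=\alpha^2$ on $\Gamma$, which proves the first assertion.
The quotient $p/q$ on $\Gamma$ equals $1+(y^2/w)^2$ if $m\neq8$, and $1+(y^2/w)^2+(1-1/w)^2$ if $m=8$.
In both cases it is strictly increasing for $y>0$, which proves the second assertion.
\end{proof}

Fix $v>0$, and let $I=\{y>0\ |\ q(\Gamma(y))\leq v\}$.
By~\eqref{ye}, for fixed $y$ the function $q$ is a quadratic polynomial in $e$ with positive leading coefficient.
So for $y\in I$ the equation $q=v$ has real solutions $e_-(y)\leq e_+(y)$, which are continuous on $I$.
By Lemma~\ref{curve}, $I$ contains all sufficiently small and all sufficiently large $y>0$.

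\begin{lemma}\label{limits}
Along both graphs $e=e_\pm(y)$, we have $p\to0$ as $y\to+\infty$.
As $y\to0^+$, we have $p\to+\infty$ along $e=e_+(y)$, and also along $e=e_-(y)$ if $v\neq2$.
\end{lemma}
\begin{proof}
On the set $q=v$, the functions $\alpha$ and $\beta$ are bounded.
As $y\to+\infty$, we get successively
$$
e=\frac{\alpha-y}{y+1}\to-1,\qquad\alpha=\frac{\beta-e}{y}\to0,\qquad xy=1+e\to0,\qquad x\to0.
$$
Hence $\eta\to0$ and $\rho\to0$, so $p\to0$.

As $y\to0^+$, the quadratic polynomial $q$ tends coefficientwise to $2e^2$.
So $e_\pm(y)\to\pm\sqrt{v/2}$.
Unless this limit is $-1$, the absolute value of $xe=e(1+e)/y$ tends to infinity.
Since $\alpha$ is bounded, $p\geq\eta^2\to+\infty$.
\end{proof}

\begin{lemma}\label{onto14}
The map~\eqref{family} satisfies~\eqref{image}.
\end{lemma}
\begin{proof}
By Lemma~\ref{pos14}, it suffices to show that $p$ takes every positive value on each set $q=v$ with $v>0$.

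If $v\geq1/9$, then $I=(0,\infty)$.
We apply Lemma~\ref{limits} and the intermediate value theorem on the graph of $e_+$.

If $v<1/9$, then $I=(0,y_0]\cup[1/y_0,\infty)$ for some $y_0<1$, and $q=v$ at $\Gamma(y_0)$ and at $\Gamma(1/y_0)$.
So each of these two points lies on one of the graphs $e=e_\pm(y)$.
Following the graph through $\Gamma(y_0)$ over $(0,y_0]$, we obtain all the values in $[p(\Gamma(y_0)),\infty)$.
Following the graph through $\Gamma(1/y_0)$ over $[1/y_0,\infty)$, we obtain all the values in $(0,p(\Gamma(1/y_0))]$.
By Lemma~\ref{curve}, these two intervals cover $(0,\infty)$.
\end{proof}

Theorem~\ref{thmdegree} and Lemma~\ref{onto14}, together with the interchange of $p$ and $q$, give the following.

\begin{corollary}\label{degrees}
There is a polynomial map $(p,q)$ satisfying~\eqref{image} with $\deg p=m$ and $\deg q=n$ if and only if $m$ and $n$ are even, $m,n\geq6$, and $(m,n)\neq(6,6)$.
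In particular, $d=14$.
\end{corollary}

\begin{remark}
Fernando and Ueno \cite[Question 3.2]{FU} also ask for the least number of non-scalar multiplications needed to evaluate a map satisfying~\eqref{image}, and they give the upper bound $11$.
Seven suffice for~\eqref{map14}: the products $x\cdot y$, $y\cdot(xy)$, $y\cdot\alpha$, $x\cdot e$, and the squares of $\alpha$, $\beta$, $\eta$.
We do not know whether $7$ is the minimum.
\end{remark}

\subsection{A map with twelve monomials}
From now on, $p$ and $q$ are the polynomials~\eqref{map12}.
For $A,B>0$, consider the symmetric function
$$
W(A,B)=A^2B^2-3A^2-3B^2+\frac{2A^2}{B}+\frac{2B^2}{A}+3.
$$
It can be written as
\begin{equation}\label{W}
W(A,B)=A^2h(B)+\frac{2B^2}{A}+3(1-B^2),\qquad h(B)=\frac{(B-1)^2(B+2)}{B}.
\end{equation}
In particular, $W(A,1)=W(1,A)=2/A$.

The map $(x,y)\mapsto(a,b)=(x^8y^6,x^6y^8)$ sends $(\R\setminus\{0\})^2$ onto $(0,\infty)^2$, because its matrix of exponents is invertible.
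Substitution shows that, off the axes,
\begin{equation}\label{pW}
p=W(a^2,b^3),\qquad q=W(a^3,b^2).
\end{equation}
Positivity comes from the arithmetic-geometric mean inequality, as for Motzkin's polynomial \cite{M}.

\begin{lemma}\label{pos12}
The polynomials~\eqref{map12} are positive on $\R^2$.
\end{lemma}
\begin{proof}
On the axes, $p\geq3$ and $q\geq3$.
By~\eqref{pW}, it remains to show that $W>0$.
For $B\leq1$ this is clear from~\eqref{W}.
For $B>1$ we have
$$
A^2h(B)+\frac{B^2}{A}+\frac{B^2}{A}\geq3\big((B-1)^2(B+2)B^3\big)^{1/3}>3(B^2-1),
$$
since $(B+2)B^3-(B-1)(B+1)^3=2B+1>0$.
\end{proof}

\begin{lemma}\label{onto12}
The map~\eqref{map12} satisfies~\eqref{image}.
\end{lemma}
\begin{proof}
By Lemma~\ref{pos12} and the identity $q(x,y)=p(y,x)$, it suffices to attain each $(u,v)$ with $0<u\leq v$.
Fix $v$, and put $a_0=\max\{1,(2/v)^{1/3}\}$.

The function $h(B)=B^2-3+2/B$ decreases from $+\infty$ to $0$ on $(0,1]$.
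Hence, for $a\geq1$, the function
$$
b\mapsto W(a^3,b^2)=a^6h(b^2)+3-(3-2a^{-3})b^4
$$
decreases strictly from $+\infty$ to $2/a^3$ on $(0,1]$.
So for each $a\geq a_0$ there is a unique $b=b(a)\in(0,1]$ with $q=v$, and it depends continuously on $a$.

Along this curve, $a^6h(b^2)\leq v$ by~\eqref{W}.
Thus $b\to1$ as $a\to\infty$.
Both $h(b^2)$ and $h(b^3)$ have a zero of order $2$ at $b=1$, so $h(b^3)=O(a^{-6})$.
Therefore
$$
p=a^4h(b^3)+2b^6a^{-2}+3(1-b^6)\to0\quad\text{as }a\to\infty.
$$

At $a=a_0$ we have $p\geq v$.
Indeed, if $v\leq2$, then $b=1$ and $p=2/a_0^2\geq2/a_0^3=v$.
If $v>2$, then $a_0=1$ and $p=2/b^3\geq2/b^2=v$.
So $p$ takes every value in $(0,v]$ along the curve.
\end{proof}

Combining Lemma~\ref{onto12} with Theorem~\ref{thmsparse}, we obtain the answer to the second question.

\begin{corollary}\label{sparse}
The map~\eqref{map12} has the fewest monomials among the polynomial maps satisfying~\eqref{image}.
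In particular, $\mu=12$.
\end{corollary}

\end{document}
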